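\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amscd}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the classification of additive closed
symmetric monoidal structures on $R$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{keyword}
closed symmetric monoidal category, bimodule, adjoint functor
\MSC 18D10 \sep 16D90
\end{keyword}

\begin{abstract}
Hovey showed that an additive closed symmetric monoidal structure on
left $R$-modules amounts to a module with two commuting right actions,
a unit module, and three isomorphisms subject to four conditions.  We
derive this classification, and that of the monoidal functors, from a
single lemma about functors with a right adjoint in each variable.
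The proof needs only the Yoneda lemma and the adjunction between
tensor and Hom.  It does not invoke Watts' theorem, and it uses no
presentations, exact sequences or coends.
\end{abstract}

\maketitle

\section*{Introduction}

The modules over a commutative ring form a closed symmetric monoidal
category, and so do the modules over a cocommutative Hopf algebra.
Hovey~\cite{hovey} described all additive structures of this kind on
the left modules over an arbitrary ring $R$.  The product $\wedge$ is
determined by $\Lambda=R\wedge R$, which has one left and two right
actions of $R$.  The rest of the structure is a unit module and three
isomorphisms involving $\Lambda$, which must satisfy four coherence
conditions.

It is natural to ask how much theory this description requires.
Hovey applies the theorem of Eilenberg and Watts~\cite{eilenberg,watts}
twice, returning to its proof for naturality in the other variable.
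He then constructs the internal Hom by two further adjunctions and
translates the coherence diagrams, treating the pentagon in detail and
leaving the others to the reader.  Earlier, Ph\`ung H\^o
Hai~\cite[Section~2]{hai} had extracted the same kind of data from a
structure without symmetry, also by two applications of Watts'
theorem.  The result can also be viewed as the one-object case of
Day's convolution of promonoidal categories~\cite{day}, which is built
from coends.  Bies and Posur~\cite{bies-posur} obtain an analogue for
finitely presented functors from a multilinear extension theorem,
proved with presentations and cokernels.

The arguments through Watts' theorem begin by weakening closedness to
preservation of sums and cokernels, and must then rebuild each module
from copies of $R$.  We keep the right adjoints instead.  If $F$ has a
right adjoint, then $\Hom(F-,P)$ is representable, and a representable
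functor is visibly determined by its value at $R$.  Since left
adjoints compose, this applies to every bracketing of
$A_1\wedge\dots\wedge A_n$ as directly as it does to $A\wedge B$.  One
lemma therefore supplies the product, its internal Hom, the three
isomorphisms, and the reduction of all the axioms to their values at
$R$.  Those values are Hovey's diagrams, and we identify every arrow
in them.

Theorems~\ref{thm-product}, \ref{thm-coherence} and~\ref{thm-functors}
below are Hovey's, and together they cover Section~2 of~\cite{hovey}.
Our contribution is the shorter route to them, and its individual
ideas have precedents.  The Yoneda proof of the Eilenberg--Watts
theorem for a left adjoint of one variable is folklore.  Recovering a
natural transformation from its component at $R$ appears in
\cite[Lemma~2.2]{hai} and in~\cite{hovey}.  Checking coherence by one
statement about functors of several variables is the strategy of
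\cite[Theorem~2.3.1]{bies-posur}.  We assume none of these results.

A module is a left $R$-module, $\Hom$ means left $R$-linear maps, and
$\otimes$ is taken over $R$.  Functors are additive in each variable.
We regard closedness as a property: each functor $-\wedge B$ has a
right adjoint.

\section{$n$-fold bimodules and left adjoints}\label{sec-bimodules}

An \textbf{$n$-fold bimodule} is an
$R\otimes_{\Z}(R^{\mathrm{op}})^{\otimes_{\Z}n}$-module, that is, a
module with $n$ commuting right actions.  As in~\cite{hovey}, we name
the right actions by subscripts.  Maps must preserve the left action
and match right actions of the same name, and a tensor factor is
attached to the action that bears its name.  For example,
$\Lambda_{C,\Lambda}\otimes\Lambda_{B,A}$ uses the second right action
of its first factor, and is a $3$-fold bimodule with actions $A$, $B$
and $C$.  For an $n$-fold bimodule $M$, the module
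$M\otimes A_1\otimes\dots\otimes A_n$ has $A_i$ attached to the $i$th
action.

Call a functor $F$ from $n$-tuples of modules to modules
\textbf{admissible} if it has a right adjoint in each variable when
the others are fixed.  Admissibility survives permuting the variables
and fixing some of them.  Because left adjoints compose, it also
survives substituting an admissible functor of new variables for one
of the variables.

For an element $x$ of a module $A$, let $\hat x\colon R\to A$ be the
map $r\mapsto rx$.  Then $f\hat x=\widehat{f(x)}$ for every module map
$f$, and in particular $\hat x\hat r=\widehat{rx}$.  So
$F_R=F(R,\dots,R)$ is an $n$-fold bimodule, on which the $i$th action
of $r$ is $F(1,\dots,\hat r,\dots,1)$.  For $t\in F_R$ and
$x_i\in A_i$, put
\[
t(x_1,\dots,x_n)=F(\hat x_1,\dots,\hat x_n)(t)\in F(A_1,\dots,A_n).
\]
By the same two identities, $t\otimes x_1\otimes\dots\otimes
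x_n\mapsto t(x_1,\dots,x_n)$ is a well-defined natural map
\[
\epsilon\colon F_R\otimes A_1\otimes\dots\otimes A_n\to
F(A_1,\dots,A_n).
\]

\begin{lemma}\label{lem-main}
Let $F$ and $G$ be admissible functors of $n$ variables.
\begin{enumerate}
\item[(a)] The map $\epsilon$ is an isomorphism.
\item[(b)] Evaluation at $(R,\dots,R)$ is a bijection from natural
transformations $\theta\colon F\to G$ to maps of $n$-fold bimodules
$\theta_R\colon F_R\to G_R$, under which isomorphisms correspond to
isomorphisms.  We have
\begin{equation}\label{eq-theta}
\theta\bigl(t(x_1,\dots,x_n)\bigr)=(\theta_Rt)(x_1,\dots,x_n).
\end{equation}
\item[(c)] For each $n$-fold bimodule $M$, the functor
$M\otimes A_1\otimes\dots\otimes A_n$ is admissible, and its value at
$(R,\dots,R)$ is $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose first that $n=1$.  For a contravariant functor $H$ from
modules to abelian groups, make $H(R)$ a module by
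$rh=H(\hat r)h$, and consider
\[
\sigma\colon H(A)\to\Hom(A,H(R)),\qquad \sigma(h)(x)=H(\hat x)h.
\]
If $H=\Hom(-,N)$, then $H(R)=N$ and $\sigma$ is the identity.  Hence
$\sigma$ is bijective for every representable $H$.  If $U$ is right
adjoint to $F$, then $H=\Hom(F-,P)$ is represented by $UP$; the
adjunction bijection is additive because $F$ is.  For this $H$, the
bijection $\sigma$ is
\[
\Hom(FA,P)\xrightarrow{\;\epsilon^*\;}\Hom(F_R\otimes A,P)
\cong\Hom(A,\Hom(F_R,P)).
\]
So $\epsilon^*$ is bijective for all $P$, and $\epsilon$ is an
isomorphism by the Yoneda lemma.  For general $n$, the map $\epsilon$
is the composite
\[
F_R\otimes A_1\otimes\dots\otimes A_n\to
F(A_1,R,\dots,R)\otimes A_2\otimes\dots\otimes A_n\to\dots\to
F(A_1,\dots,A_n)
\]
of one-variable maps $\epsilon$ tensored with identities.  These
respect the remaining right actions because maps in different
variables commute.

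(b) Naturality with respect to the maps $\hat r$ says that $\theta_R$
is a bimodule map, and naturality with respect to the $\hat x_i$
is~\eqref{eq-theta}.  By (a), this equation means
$\theta=\epsilon(\theta_R\otimes1)\epsilon^{-1}$.  Conversely, any
bimodule map put in place of $\theta_R$ here defines a natural
transformation with that value at $R$, which is invertible if the map
is.

(c) In each variable the functor has the form $N\otimes-$ for a
bimodule $N$, and this has right adjoint $\Hom(N,-)$.  The last
assertion is $M\otimes R=M$, used $n$ times.
\end{proof}

\section{Closed symmetric monoidal structures}\label{sec-main}

We begin with the product.  To agree with~\cite{hovey}, we list the
actions on $R\wedge R$ in the order opposite to that of the variables.

\begin{theorem}\label{thm-product}
The product $\wedge$ of an additive closed symmetric monoidal
structure on $R$-modules is admissible.  Moreover,
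$\Lambda=R\wedge R$ is a $2$-fold bimodule, and
\[
\Lambda_{B,A}\otimes A\otimes B\cong A\wedge B
\]
naturally in $A$ and $B$.  Conversely, for any $2$-fold bimodule
$\Lambda$, the left side is an admissible bifunctor, with internal Hom
given by $\Hom(\Lambda_{B,A}\otimes B,P)$.
\end{theorem}

\begin{proof}
The functor $-\wedge B$ has a right adjoint by closedness, and
$A\wedge-\cong-\wedge A$ has one by symmetry.  Now use parts (a) and
(c) of Lemma~\ref{lem-main}.
\end{proof}

We can now state the classification.  In the pentagon, $\Gamma$ and
$\Delta$ are further copies of $\Lambda$, and $T$ exchanges the last
two factors, along with their names.

\begin{theorem}\label{thm-coherence}
Let $\Lambda$ be a $2$-fold bimodule, and let
$A\wedge B=\Lambda_{B,A}\otimes A\otimes B$.  More generally, let
$\wedge$ be any admissible bifunctor and let $\Lambda=R\wedge R$.
Additive closed symmetric monoidal structures with product $\wedge$
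correspond bijectively to choices of a module $K$ and bimodule
isomorphisms
\begin{gather*}
a\colon\Lambda_{C,\Lambda}\otimes\Lambda_{B,A}\to
\Lambda_{\Lambda,A}\otimes\Lambda_{C,B},\\
\ell\colon\Lambda_{B,K}\otimes K\to R_B,\qquad
c\colon\Lambda_{B,A}\to\Lambda_{A,B}
\end{gather*}
that satisfy the following conditions.
\begin{enumerate}
\item[(1)] The pentagon commutes:
{\small
\[
\minCDarrowwidth18pt
\begin{CD}
\Lambda_{D,\Gamma}\otimes\Gamma_{C,\Delta}\otimes\Delta_{B,A}
@>{a\otimes1}>>
\Lambda_{\Gamma,\Delta}\otimes\Gamma_{D,C}\otimes\Delta_{B,A}
@>{1\otimes T}>>
\Lambda_{\Delta,\Gamma}\otimes\Gamma_{B,A}\otimes\Delta_{D,C}\\
@V{1\otimes a}VV @. @VV{a\otimes1}V\\
\Lambda_{D,\Gamma}\otimes\Gamma_{\Delta,A}\otimes\Delta_{C,B}
@>>{a\otimes1}>
\Lambda_{\Gamma,A}\otimes\Gamma_{D,\Delta}\otimes\Delta_{C,B}
@>>{1\otimes a}>
\Lambda_{\Gamma,A}\otimes\Gamma_{\Delta,B}\otimes\Delta_{D,C}.
\end{CD}
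\]}
\item[(2)] The unit diagram commutes:
\[
\begin{CD}
\Lambda_{B,\Lambda}\otimes\Lambda_{K,A}\otimes K @>{a\otimes1}>>
\Lambda_{\Lambda,A}\otimes\Lambda_{B,K}\otimes K\\
@V{1\otimes c\otimes1}VV @VV{1\otimes\ell}V\\
\Lambda_{B,\Lambda}\otimes\Lambda_{A,K}\otimes K @>>{1\otimes\ell}>
\Lambda_{B,A}.
\end{CD}
\]
\item[(3)] The hexagon commutes:
\[
\begin{CD}
\Lambda_{C,\Lambda}\otimes\Lambda_{B,A} @>{1\otimes c}>>
\Lambda_{C,\Lambda}\otimes\Lambda_{A,B} @>{a}>>
\Lambda_{\Lambda,B}\otimes\Lambda_{C,A}\\
@V{a}VV @. @VV{1\otimes c}V\\
\Lambda_{\Lambda,A}\otimes\Lambda_{C,B} @>>{c\otimes1}>
\Lambda_{A,\Lambda}\otimes\Lambda_{C,B} @>>{a}>
\Lambda_{\Lambda,B}\otimes\Lambda_{A,C}.
\end{CD}
\]
\item[(4)] We have $c^2=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Closedness is automatic, since $\wedge$ is admissible.  We use the
definition of a symmetric monoidal category in
\cite[Sections~1.1 and~1.4]{kelly}.  One of its axioms fixes the right
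unit as $\ell_Ac_{A,K}$.  What remains is a module $K$ and natural
isomorphisms
\begin{gather*}
a_{A,B,C}\colon(A\wedge B)\wedge C\to A\wedge(B\wedge C),\\
\ell_B\colon K\wedge B\to B,\qquad
c_{A,B}\colon A\wedge B\to B\wedge A
\end{gather*}
such that
\begin{align*}
a_{A,B,C\wedge D}\,a_{A\wedge B,C,D}
 &=(1\wedge a_{B,C,D})\,a_{A,B\wedge C,D}\,(a_{A,B,C}\wedge1),
 \tag{$1'$}\\
(1\wedge\ell_B)\,a_{A,K,B}
 &=(\ell_A\wedge1)(c_{A,K}\wedge1),\tag{$2'$}\\
(1\wedge c_{A,C})\,a_{B,A,C}\,(c_{A,B}\wedge1)
 &=a_{B,C,A}\,c_{A,B\wedge C}\,a_{A,B,C},\tag{$3'$}\\
c_{B,A}\,c_{A,B}&=1.\tag{$4'$}
\end{align*}
Every source and target here is an admissible functor of the variables
$A,B,\dots$ that occur in it.  So, by Lemma~\ref{lem-main}(b), giving
the three natural isomorphisms is the same as giving the bimodule
isomorphisms that are their values at $R$, and each axiom holds if and
only if it holds at $R$.  This is the required bijection.  We have
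only to write it in the subscript notation.

By Lemma~\ref{lem-main}(a), we may identify $M\wedge N$ with
$\Lambda_{N,M}\otimes M\otimes N$ and $f\wedge g$ with
$1\otimes f\otimes g$, where $\lambda(u,v)=\lambda\otimes u\otimes v$.
Do this at each $\wedge$ in an iterated product, and drop the factors
$R$.  The value at $R$ then has one copy of $\Lambda$ for each
$\wedge$, subscripted by its right and left arguments.  For instance,
$(A\wedge B)\wedge C$ has value
$\Lambda_{C,\Lambda}\otimes\Lambda_{B,A}$, and
$(\lambda\otimes\mu)(x,y,z)=\lambda(\mu(x,y),z)$.  Thus the values at
$R$ of the three natural isomorphisms are maps $a$, $\ell$, $c$ as in
the statement, and the objects in $(1')$--$(4')$ become those in
(1)--(4).  Equation~\eqref{eq-theta} reads
\begin{equation}\label{eq-elements}
\begin{aligned}
a_{A,B,C}\bigl(\lambda(\mu(x,y),z)\bigr)
 &=\textstyle\sum\lambda'(x,\mu'(y,z)),\\
\ell_B\bigl(\lambda(\kappa,y)\bigr)&=\ell(\lambda\otimes\kappa)\,y,\\
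c_{A,B}\bigl(\lambda(x,y)\bigr)&=(c\lambda)(y,x),
\end{aligned}
\end{equation}
where $a(\lambda\otimes\mu)=\sum\lambda'\otimes\mu'$ and
$\kappa\in K$.

Apart from $a$ and $c$ themselves, the axioms contain two kinds of
arrow.  An arrow $f\wedge1$ or $1\wedge f$ leaves the outer copy of
$\Lambda$ alone, so it is $1\otimes f$.  A component at a product or
at $K$ leaves that argument alone, because $x,y,z$
in~\eqref{eq-elements} are elements of arbitrary modules.  The values
at $R$ are therefore as follows.
\[
\begin{array}{l|l}
a_{A,B,C}\wedge1,\quad 1\wedge a_{B,C,D} & 1\otimes a\\
\ell_A\wedge1,\quad 1\wedge\ell_B & 1\otimes\ell\\
c_{A,B}\wedge1,\quad 1\wedge c_{A,C} & 1\otimes c\\
c_{A,K}\wedge1 & 1\otimes c\otimes1\\
a_{A\wedge B,C,D},\quad a_{A,B\wedge C,D},\quad a_{A,B,C\wedge D},
 \quad a_{A,K,B} & a\otimes1\\
c_{A,B\wedge C} & c\otimes1
\end{array}
\]
In the last two rows, the argument left alone is written last.  So an
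element $\lambda(\nu,\mu)$ of $(R\wedge R)\wedge(R\wedge R)$ is
written $\lambda\otimes\mu\otimes\nu$ in the target of
$a_{A\wedge B,C,D}$, and $\lambda\otimes\nu\otimes\mu$ in the source
of $a_{A,B,C\wedge D}$.  This change of order is $1\otimes T$.
Substituting the table into $(1')$--$(4')$ gives (1)--(4).
\end{proof}

The linear version follows at once.  Suppose $R$ is an algebra over a
commutative ring $k$.  Multiplication by $s\in k$ on $A$ sends
$\lambda(x,y)$ to $\lambda(sx,y)=(\lambda s)(x,y)$, where $\lambda s$
uses the action named $A$, and likewise for $B$.  Hence $\wedge$ is
$k$-linear in each variable exactly when the three actions of $k$ on
$\Lambda$ agree.

The same lemma classifies monoidal functors, which we take to be
strong.  Below, $Y$ and $Z$ are further copies of $X$, and $T$ denotes
a reordering of tensor factors in which each stays attached to the
same action.

\begin{theorem}\label{thm-functors}
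Let $\wedge$ and $\Box$ be the structures given by
$(\Lambda,K,a,\ell,c)$ and $(\Gamma,K',a',\ell',c')$.  Up to natural
isomorphism, the additive endofunctors of $R$-modules with a right
adjoint are the functors $F=X\otimes-$, for $X$ a bimodule.  The ways
to make $F$ a symmetric monoidal functor from $\wedge$ to $\Box$
correspond bijectively to pairs of isomorphisms
\[
\eta\colon K'\to X\otimes K,\qquad
m\colon\Gamma_{Y,X}\otimes X\otimes Y\to X\otimes\Lambda,
\]
of modules and of $2$-fold bimodules respectively, such that
\begin{align*}
(1\otimes\ell)(m\otimes1)T(1\otimes\eta\otimes1)&=\ell'\otimes1,\\
(1\otimes c)\,m&=m\,(c'\otimes T),\\
(1\otimes a)(m\otimes1)T(1\otimes m\otimes1)
 &=(m\otimes1)T(1\otimes m\otimes1)(a'\otimes T).
\end{align*}
These are equations of maps out of $\Gamma_{Y,K'}\otimes K'\otimes Y$,
$\Gamma_{Y,X}\otimes X\otimes Y$ and
$\Gamma_{Z,\Gamma}\otimes\Gamma_{Y,X}\otimes X\otimes Y\otimes Z$,
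respectively.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem-main} with $n=1$.  A symmetric
monoidal structure on $F$ is an isomorphism $\eta\colon K'\to FK$ and
a natural isomorphism $m_{A,B}\colon FA\Box FB\to F(A\wedge B)$ with
\begin{align*}
F(\ell_B)\,m_{K,B}\,(\eta\Box1)&=\ell'_{FB},\\
F(c_{A,B})\,m_{A,B}&=m_{B,A}\,c'_{FA,FB},\\
F(a_{A,B,C})\,m_{A\wedge B,C}\,(m_{A,B}\Box1)
 &=m_{A,B\wedge C}\,(1\Box m_{B,C})\,a'_{FA,FB,FC}.
\end{align*}
The right unit axiom follows from the first two and the naturality of
$c'$.  All sources and targets are admissible, so $m_{A,B}$ amounts to
its value $m$ at $R$, and the axioms may be tested at $R$.  If
$m(\gamma\otimes\xi\otimes\zeta)=\sum\xi'\otimes\lambda$,
then~\eqref{eq-theta} gives
\[
m_{A,B}\bigl(\gamma(\xi\otimes x,\zeta\otimes y)\bigr)
=\textstyle\sum\xi'\otimes\lambda(x,y).
\]
So $m_{K,B}$, $m_{A\wedge B,C}$ and $m_{A,B\wedge C}$ have value
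$(m\otimes1)T$, where $T$ moves the argument left alone to the end.
By~\eqref{eq-elements}, the components of $\ell'$, $c'$ and $a'$ have
values $\ell'\otimes1$, $c'\otimes T$ and $a'\otimes T$.  Finally,
$F(f)=1\otimes f$ and $f\Box g=1\otimes f\otimes g$.  Substituting
these gives the three equations of the statement.
\end{proof}

\end{document}
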